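\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Symplectically aspherical fillings of contact three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many rigidity theorems for symplectic fillings assume that the symplectic form vanishes on spheres. In higher dimensions Ghiggini and Niederkr\"uger found strongly fillable contact manifolds which have no filling of this kind. In this article we determine the place of aspherical fillability in dimension three: Liouville, atoroidal, aspherical and strong fillability are four different properties, even for hyperbolic homology spheres. Our construction also shows that aspherical fillability of contact three-manifolds is undecidable and is not preserved by Legendrian surgery.
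\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Eliashberg, Floer and McDuff \cite{McD}, a filling of the standard contact sphere is diffeomorphic to a ball if its symplectic form vanishes on spheres. The same hypothesis has since been used in many results on the topology of fillings: see for example \cite{BGZ, GN}. In this article we ask which contact $3$-manifolds have fillings satisfying it.

Our contact manifolds are closed, connected and cooriented. A compact connected symplectic $4$-manifold $(W,\omega)$ with oriented boundary $Y$ is a {\em weak filling} of $(Y,\xi)$ if $\omega$ is positive on $\xi$. It is a {\em strong filling} if $\omega|_Y=d\alpha$ for a contact form $\alpha$ of $\xi$, and a {\em Liouville filling} if $\alpha$ extends to a primitive of $\omega$. A filling is {\em aspherical} (respectively {\em atoroidal}) if $\int u^*\omega=0$ for every smooth map $u$ from $S^2$ (respectively $T^2$) to $W$. We call $(Y,\xi)$ aspherically or atoroidally fillable if it has a strong filling with that property. Since $T^2$ maps to $S^2$ with degree one, the resulting classes of fillable contact manifolds satisfy
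$$\{\text{Liouville}\}\subset\{\text{atoroidal}\}\subset\{\text{aspherical}\}\subset\{\text{strong}\}.$$

The two ends of this chain were separated by Ghiggini \cite{Gh2}, and further examples were given by Min \cite{Min}. Outside the chain, Bowden \cite{Bo} separated Stein from Liouville fillability, and Eliashberg \cite{El1} separated strong from weak fillability. To our knowledge none of the three inclusions above was known to be strict in dimension three. We prove that all of them are.

\begin{theorem}\label{main}
Each of the following properties is enjoyed by contact structures on infinitely many hyperbolic integer homology $3$-spheres:
\begin{enumerate}
\item strongly fillable, but with no aspherical weak filling;
\item aspherically fillable, but with no atoroidal weak filling;
\item atoroidally fillable, but not Liouville fillable.
\end{enumerate}
\end{theorem}

Part (1) may be compared with the theorem of Ghiggini and Niederkr\"uger \cite{GN} that the standard $\R P^{2n-1}$ has no aspherical filling for odd $n\geq 3$. Their proof finds a holomorphic sphere in the filling. The spheres which we find have a different origin: they come from a torus of non-zero area whose fundamental class dies in the homology of the fundamental group. For our examples this is the only obstruction. If $x$ and $y$ are commuting elements of a group $G$, we denote by $x\wedge y\in H_2(G;\Q)$ the image of the fundamental class of $\Z^2$ under the homomorphism which they define.

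\begin{theorem}\label{criterion}
From a finitely presented group $G$ and commuting elements $x,y\in G$ one can construct a strongly fillable contact $3$-manifold which is aspherically fillable if and only if $x\wedge y\neq 0$.
\end{theorem}

Theorem \ref{criterion} implies that no algorithm recognises aspherically fillable contact $3$-manifolds (Corollary \ref{undecidable}). We also show that aspherical fillability, unlike Stein, Liouville, strong and weak fillability, can be destroyed by Legendrian surgery (Corollary \ref{surgery}).

The closest earlier work is Min's \cite{Min}. He performs surgery on doubly stabilised knots in manifolds with Giroux torsion, and excludes Liouville fillings by the splitting theorem of Christian and Menke \cite{CM}. We use the same kind of surgeries for parts (1) and (2) of Theorem \ref{main}, but we split non-exact fillings and follow the torsion torus in the fundamental group. In particular we strengthen his result on the Brieskorn spheres $-\Sigma(2,3,6n-1)$ (Corollary \ref{triangle}). For part (3) the obstruction is Ghiggini's, and comes from the conjugation symmetry of the Ozsv\'ath--Szab\'o contact invariant \cite{Gh1, Gh2}. There our contribution is the construction of the atoroidal fillings.

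\section{Symplectic fillings and their area classes}

\subsection{Aspherical classes}
For a connected manifold $W$ with fundamental group $\pi$ there is Hopf's exact sequence
\begin{equation}\label{hopf}
\pi_2(W)\longrightarrow H_2(W;\Z)\longrightarrow H_2(\pi;\Z)\longrightarrow 0.
\end{equation}
Thus a class in $H_2(W;\Z)$ which vanishes in $H_2(\pi;\Q)$ has a non-zero multiple represented by a sphere. On the other hand $(W,\omega)$ is aspherical if $[\omega]$ is pulled back from $H^2(\pi;\R)$.

\subsection{Legendrian surgery on weak fillings}
Legendrian surgery preserves weak fillability \cite{EH1}, and a weak filling whose symplectic form is exact on the boundary can be made strong \cite{El2}. We repeat the standard constructions because we need to prescribe the cohomology class of the symplectic form.

\begin{lemma}\label{classes}
Let $(W_0,\omega_0)$ be a weak filling of $(M,\xi)$, and let $(Y,\eta)$ be the result of Legendrian surgery on a link $L\subset M$. Let $W$ be the smooth manifold obtained by attaching the corresponding $2$-handles to $W_0$. Then every class $b\in H^2(W;\R)$ with $b|_{W_0}=[\omega_0]$ contains a symplectic form which makes $W$ a weak filling of $(Y,\eta)$. If $b|_Y=0$, the filling can be taken to be strong.
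\end{lemma}

\begin{proof}
Put $\Omega=\omega_0|_M$, and let $\alpha$ be a contact form with $\alpha\wedge\Omega>0$. We attach to $W_0$ the collar $[0,\infty)\times M$ with the symplectic form $\Omega+d(t\alpha)$. Given a $1$-form $\gamma$ on $M$ and a function $\chi(t)$ which increases from $0$ to $1$, we consider
$$\omega_\gamma=\Omega+d(t\alpha)+d(\chi\gamma),\qquad \omega_\gamma^2=2\,dt\wedge(\alpha+\chi'\gamma)\wedge(\Omega+t\,d\alpha+\chi\,d\gamma).$$
This form is symplectic if $\chi'$ is small and $\chi$ vanishes until $t$ is large. We truncate the collar at a large value of $t$ near which $\chi=1$. The result is again a weak filling of $(M,\xi)$.

Choose $\gamma$ so that $\Omega+d\gamma=0$ on a tubular neighbourhood $U$ of $L$. Near $U$ in the new boundary we have $\omega_\gamma=d(t\alpha)$, so we can attach Weinstein handles along $L$. This gives a weak filling $(W,\omega_\gamma)$ of $(Y,\eta)$ whose class restricts to $[\omega_0]$.

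We may replace $\gamma$ by $\gamma+\gamma'$ for any $1$-form $\gamma'$ which is closed on $U$, using the same $\chi$ and the same handles for both. The symplectic form changes by $d(\chi\gamma')$, extended by zero over the handles. By Stokes' theorem, the area of a cycle which runs $c_j$ times over the handle attached along $L_j$ changes by $\pm\sum_j c_j\int_{L_j}\gamma'$. The periods $\int_{L_j}\gamma'$ are arbitrary, and every class in the kernel of $H^2(W;\R)\to H^2(W_0;\R)$ is a linear function of the numbers $c_j$. Hence we can realise $b$.

If $b|_Y=0$ we apply the collar construction once more, this time along $Y$ and with $\Omega+d\gamma=0$ everywhere. The filling becomes strong and its class does not change.
\end{proof}

Taking for $U$ a pair of balls, one attaches Weinstein $1$-handles to a weak filling in the same way.

\subsection{Mixed links and Giroux torsion}

\begin{dfn} (Compare \cite{Min}).
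A Legendrian link is {\em mixed} if it is obtained from another Legendrian link by stabilising every component at least once positively and at least once negatively.
\end{dfn}

\begin{theorem}\label{split} (\cite{CM}, Theorems 1.1 and 1.4).
Let $(Y,\eta)$ be obtained from $(M,\xi)$ by Legendrian surgery on a mixed knot $L$. Then every weak (respectively Liouville) filling $(W,\omega)$ of $(Y,\eta)$ is obtained from a weak (respectively Liouville) filling $(W_0,\omega_0)$ of $(M,\xi)$ by attaching a symplectic $2$-handle along $L$.
\end{theorem}

Here fillings may be enlarged by symplectic collars. The filling $W_0$ is produced by cutting $W$ open (see also the formulation in \cite{Min}, Section 2.2), so $[\omega]$ restricts to $[\omega_0]$. By induction on the number of components, the theorem holds for mixed links.

A {\em Giroux torsion domain} in a contact manifold is an embedded copy of $T^2\times[0,1]$ with the contact structure $\ker(\cos(2\pi t)\,dx-\sin(2\pi t)\,dy)$. We call $T=T^2\times\{0\}$ its torus.

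\begin{theorem}\label{torsion} (\cite{Ga}, \cite{NW}).
If $(M,\xi)$ contains a Giroux torsion domain with torus $T$, then $\int_T\omega_0\neq 0$ for every weak filling $(W_0,\omega_0)$ of $(M,\xi)$.
\end{theorem}

For a link $L\subset M$ we denote by $G_L$ the quotient of $\pi_1(M)$ by the normal subgroup generated by the components of $L$.

\begin{prop}\label{obstruction}
Suppose that $(M,\xi)$ contains a Giroux torsion domain with torus $T$, and that $(Y,\eta)$ is obtained by Legendrian surgery on a mixed link $L\subset M$. Let $(W,\omega)$ be a weak filling of $(Y,\eta)$. Then:
\begin{enumerate}
\item $(W,\omega)$ is not atoroidal;
\item if $[T]$ vanishes in $H_2(G_L;\Q)$, there is a spherical class $S\in H_2(W;\Z)$ with $\langle[\omega],S\rangle\neq0$ and $\langle c_1(W),S\rangle=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{split} the manifold $M$ sits in $W$ as the boundary of a weak filling $(W_0,\omega_0)$. By Theorem \ref{torsion} we have $\langle[\omega],[T]\rangle=\int_T\omega_0\neq0$, which proves (1).

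The components of $L$ bound the cores of the $2$-handles, so the homomorphism $\pi_1(M)\to\pi_1(W)$ factors through $G_L$. Under the hypothesis of (2) the class $[T]$ therefore vanishes in $H_2(\pi_1(W);\Q)$, and by \eqref{hopf} a non-zero multiple $S$ of $[T]$ is spherical. Finally $c_1(W)$ restricts to $c_1(\xi)$ on $M$, and $\xi|_T$ is trivialised by the characteristic foliation of $T$.
\end{proof}

\subsection{Boundary components of Liouville domains}
A Liouville domain may have several boundary components. In this subsection we close up all but one of them without creating spheres or tori of non-zero area. As in Gompf's construction of symplectically aspherical manifolds \cite{Go}, we use branched covers of an aspherical manifold.

\begin{prop}\label{caps}
Let $(Y,\eta)$ be a boundary component of a $4$-dimensional Liouville domain $V$, and let $h\geq2$. Then $(Y,\eta)$ has a strong filling in which every map from a closed oriented surface of genus less than $h$ has area zero. In particular $(Y,\eta)$ is atoroidally fillable.
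\end{prop}

\begin{proof}
Let $C$ be a closed Riemann surface of genus $h$, let $A=C\times C$, and let $\sigma$ be the sum of the two pull-backs of an area form on $C$. A map from a surface of genus less than $h$ to $C$ has degree zero, so the K\"ahler form $\sigma$ integrates to zero on all such surfaces. Let $N\neq Y$ be a component of $\partial V$.

We first turn $N$ into the link of a singularity by the method of \cite{EH2}. Choose an open book for $N$ with connected binding, page of genus $g\geq2$ and monodromy $\phi$. Let $\psi$ be the monodromy of the plane curve singularity $w^2+u^{2g+1}$. It is a product of right-handed Dehn twists along a chain of $2g$ curves, and $\delta=\psi^{4g+2}$ is the twist along the boundary. Since $\delta$ is central and all non-separating curves are equivalent, $t_c^{-1}\delta$ is a product of right-handed non-separating twists for every non-separating curve $c$. The twists $t_c$ generate the mapping class group, so $\phi^{-1}\delta^k$ is such a product for large $k$. After attaching Weinstein $2$-handles to $V$ we may therefore assume that the monodromy is $\psi^m$, with $m=(4g+2)k$. This is the Milnor open book of the function $v$ on the singularity
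\begin{equation}\label{sing}
w^2+u^{2g+1}+v^m=0.
\end{equation}
Hence $N$ is the link of \eqref{sing} with its canonical contact structure \cite{CNP}.

Next we place this singularity on a double cover of $A$. Fix $p\in A$, local coordinates $(u,v)$ at $p$, and an integer $l$ such that the germ $u^{2g+1}+v^m$ is determined by its $l$-jet. Let $\mathcal L$ be a sufficiently ample line bundle on $A$, trivialised near $p$. The sections of $\mathcal L^2$ whose $l$-jet at $p$ is a multiple of that of $u^{2g+1}+v^m$ form a linear system whose only base point is $p$. For a general member $s$ the multiple is non-zero, and by Bertini's theorem the zero divisor of $s$ is smooth away from $p$. The compact surface
$$X=\{w\in\mathcal L : w^2=s\}$$
then has a single singular point $o$, which is isomorphic to \eqref{sing}.

Let $\pi:\mathcal L\to A$ be the projection and choose a Hermitian metric on $\mathcal L$. For small $\epsilon>0$ the form
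$$\omega_X=\pi^*\sigma+\epsilon\,dd^c|w|^2$$
is K\"ahler on a neighbourhood of $X$ in $\mathcal L$. On a ball around $o$ in $\mathcal L$ it equals $dd^c\rho$, where $\rho$ has a non-degenerate minimum $\rho(o)=0$. Choose a smooth map $q:A\to A$ which is homotopic to the identity and constant near $p$, and put $f=q\circ\pi$. Then
$$\omega_X=f^*\sigma+d\lambda$$
for some $1$-form $\lambda$ on $\mathcal L$. Near $o$ the form $\lambda-d^c\rho$ is closed, so after adding an exact form we may assume that $\lambda=d^c\rho$ there. For small $r>0$ the manifold $Z=X\setminus\{\rho<r\}$ is smooth and symplectic with concave boundary $N$. Moreover $\lambda$ restricts to a contact form for the canonical contact structure of $N$, and $f$ is constant near $\partial Z$.

We do this for every component $N\neq Y$. After multiplying the Liouville form of $V$ by a small constant and inserting pieces of symplectisations, we can glue the caps $Z$ to $V$ so that the forms $\lambda$ extend the Liouville form. We obtain a strong filling $(W,\omega)$ of $(Y,\eta)$. Each map $f$ extends to $W$ by a constant, and $[\omega]$ is the sum of the classes $f^*[\sigma]$.
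\end{proof}

\section{Fillable contact structures with spheres or tori of non-zero area}

\subsection{Contact manifolds associated to group presentations}
On $T^3=(\R/2\pi\Z)^3$ we consider the contact form
$$\alpha=\cos(2z)\,dx-\sin(2z)\,dy.$$
The region $0\leq z\leq\pi$ is a Giroux torsion domain with torus $T=\{z=0\}$. As observed by Giroux \cite{Gi}, the forms $dz+\epsilon\alpha$ with $\epsilon>0$ define contact structures isotopic to $\ker\alpha$, which for small $\epsilon$ are weakly filled by $T^2\times D^2$ with a product symplectic form.

We attach $r$ Weinstein $1$-handles away from the torsion domain, and obtain a weak filling $(W_r,\omega_r)$ of a contact structure $\xi_r$ on
$$M_r=T^3\,\#\,r(S^1\times S^2).$$
We write $x,y,z$ also for the coordinate loops of $T^3$, and $a_1,\dots,a_r$ for loops running over the $1$-handles. The loop $z$ is null-homotopic in $W_r$, and
$$\pi_1(W_r)=\langle x,y,a_1,\dots,a_r\mid[x,y]\rangle,\qquad H_2(W_r;\Z)=\Z[T].$$

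Let $R_1,\dots,R_s$ be words in $x,y,a_1,\dots,a_r$, and let
\begin{equation}\label{presentation}
G=\langle x,y,a_1,\dots,a_r\mid[x,y],R_1,\dots,R_s\rangle.
\end{equation}
We say that a mixed link $L=L_0\cup\dots\cup L_s$ in $(M_r,\xi_r)$ {\em realises} this presentation if $L_0$ is freely homotopic to $z$ and $L_j$ is freely homotopic to $R_j$ for $j\geq1$. We denote by $(Y_L,\eta_L)$ the result of Legendrian surgery on $L$, and by $W_L$ the union of $W_r$ with the corresponding $2$-handles. Then $G_L=\pi_1(W_L)=G$, and the image of $[T]$ in $H_2(G;\Q)$ is $x\wedge y$.

\begin{lemma}\label{nondegenerate}
After sufficiently many further stabilisations of $L_1,\dots,L_s$, the intersection form of $W_L$ is non-degenerate.
\end{lemma}

\begin{proof}
For $S\in H_2(W_L;\Q)$ let $c_j(S)$ be the multiplicity with which $S$ runs over the handle attached along $L_j$. The common kernel of the functions $c_j$ is spanned by $[T]$. In $M_r$ we have $T\cdot L_0=\pm1$ and $T\cdot L_j=0$ for $j\geq1$, hence $[T]\cdot S=\pm c_0(S)$. Since $L_0$ is null-homologous in $W_r$, there is a class $S_0$ with $c_0(S_0)=1$.

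Stabilising each of $L_1,\dots,L_s$ another $n$ times lowers $S\cdot S$ by $n\sum_{j\geq1}c_j(S)^2$. For large $n$ the form induced on $[T]^\perp/\Q[T]$ is therefore negative definite. A class in the radical of the intersection form is then a multiple of $[T]$, and pairing it with $S_0$ shows that it is zero.
\end{proof}

\begin{prop}\label{groups}
Let $L$ realise the presentation \eqref{presentation}, and suppose that the intersection form of $W_L$ is non-degenerate. Then $(Y_L,\eta_L)$ is strongly fillable and has no atoroidal weak filling. If $x\wedge y\neq0$ it is aspherically fillable, and if $x\wedge y=0$ it has no aspherical weak filling.
\end{prop}

\begin{proof}
The two negative statements follow from Proposition \ref{obstruction}.

Since the intersection form is non-degenerate, the map $H^2(W_L,Y_L;\R)\to H^2(W_L;\R)$ is onto. Therefore every class in $H^2(W_L;\R)$ restricts to zero on $Y_L$. The class $[\omega_r]$ extends over the $2$-handles, and by Lemma \ref{classes} each of its extensions is the class of a strong filling.

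If $x\wedge y\neq0$, choose $a\in H^2(G;\R)$ with $\langle a,x\wedge y\rangle=\int_T\omega_r$, and let $b\in H^2(W_L;\R)$ be its pull-back. Since $[T]$ generates $H_2(W_r;\Z)$, the class $b$ extends $[\omega_r]$. The strong filling in the class $b$ is aspherical.
\end{proof}

\noindent
{\em Proof of Theorem \ref{criterion}.}
Adding $x,y$ to the generators and $[x,y]$ to the relators, we give $G$ a presentation of the form \eqref{presentation}. We realise it by a mixed link and apply Lemma \ref{nondegenerate} and Proposition \ref{groups}. \qed

\subsection{Contact structures on Brieskorn spheres}
The tight contact structures on $-\Sigma(2,3,6n-1)$ were classified by Ghiggini and Van Horn-Morris \cite{GV}. They are all strongly fillable, and are denoted by $\eta^n_{i,j}$, where $0\leq i\leq n-2$, $|j|\leq n-i-2$ and $j\equiv n-i \pmod 2$. To describe them, let $E$ be the torus bundle with monodromy $B=\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)$. It carries a contact structure with Giroux torsion $i$ along the fibre for which the zero section $F$ is Legendrian. The structure $\eta^n_{i,j}$ is obtained by Legendrian surgery on $F$ after $(n-i-2+j)/2$ positive and $(n-i-2-j)/2$ negative stabilisations.

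\begin{cor}\label{triangle}
If $i>0$ and $|j|<n-i-2$, then $\eta^n_{i,j}$ has no aspherical weak filling. More generally, it has no weak filling $(W,\omega)$ such that $[\omega]$ is a real multiple of $c_1(W)$ on $\pi_2(W)$.
\end{cor}

\begin{proof}
The surgery knot is mixed, and $G_F=\Z^2/(B-I)\Z^2$ is trivial because $\det(B-I)=1$. Apply Proposition \ref{obstruction}.
\end{proof}

The first example is $\eta^5_{1,0}$ on $-\Sigma(2,3,29)$. For these contact structures Min \cite{Min} had excluded Liouville fillings.

Our starting point for part (3) of Theorem \ref{main} is a known contact structure on a smaller Brieskorn sphere. We recall the argument for completeness.

\begin{prop}\label{brieskorn} (\cite{Gh2}, \cite{Bo}).
There is a contact structure $\zeta$ on $Y_0=-\Sigma(2,3,17)$ which is a boundary component of a Liouville domain but is not Liouville fillable.
\end{prop}

\begin{proof}
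The manifold $\Sigma(2,3,17)$ is a quotient of $\widetilde{SL}(2,\R)$ by a lattice \cite{Mil}. It inherits a coframe $\theta,\beta_1,\beta_2$, with $\theta$ a connection form for the Seifert fibration, such that
$$d\theta=\beta_1\wedge\beta_2,\qquad d\beta_1=\theta\wedge\beta_2,\qquad d\beta_2=-\theta\wedge\beta_1.$$
Then $\theta$ is a positive contact form on $\Sigma(2,3,17)$, and $\zeta=\ker\beta_1$ is a positive contact structure on $Y_0$. The form $(1-t)\theta+t\beta_1$ makes $[0,1]\times Y_0$ a Liouville domain with these two boundary components \cite{McD, Ge, Mit}. The contact forms $\cos(s)\beta_1+\sin(s)\beta_2$ show that $\zeta$ is isotopic to the oppositely oriented contact structure $\overline\zeta$.

We use Heegaard Floer homology with coefficients in $\Z/2\Z$. Let $\mathfrak J$ be its conjugation involution, which commutes with cobordism maps once these are summed over all $Spin^c$ structures. We need three facts.
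\begin{itemize}
\item[(a)] The contact invariant satisfies $c^+(\overline\zeta)=\mathfrak J c^+(\zeta)$ (\cite{Gh1}, Theorem 2.10).
\item[(b)] If $W$ is a Liouville filling of $(Y_0,\zeta)$, the map $F^+:HF^+(-Y_0)\to HF^+(S^3)$ induced by $W$ minus a ball does not vanish on $c^+(\zeta)$. Indeed the canonical $Spin^c$ structure gives a non-zero term, and all the others give zero (\cite{Gh1}, Remark 2.14).
\item[(c)] The group $HF^{red}(-Y_0)$ is concentrated in degree $1$, and $HF^+_1(-Y_0)$ has a basis of the form $\{e,\mathfrak Je\}$, given by the invariants of two conjugate Stein fillable contact structures (\cite{OS1}, \cite{Pl} and \cite{Gh1}, Section 3).
\end{itemize}
Since $(Y_0,\zeta)$ is a boundary component of a filling with disconnected boundary, $c^+(\zeta)$ has non-zero image in reduced homology (\cite{OS2}, Theorem 4.2). Being homogeneous, it has degree $1$. By (a) it is fixed by $\mathfrak J$, so by (c) it is a multiple of $e+\mathfrak Je$. Since $\mathfrak J$ is the identity on $HF^+(S^3)$, any filling satisfies $F^+(e+\mathfrak Je)=2F^+(e)=0$. By (b) there is no Liouville filling.
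\end{proof}

\subsection{Hyperbolic homology spheres}

\begin{lemma}\label{hyperbolic}
Let $(M,\xi)$ be a contact manifold with $H_1(M;\Z)$ free and non-zero, and let $L$ be a link whose components form a basis of $H_1(M;\Z)$. Then Legendrian surgeries on mixed links homotopic to $L$ produce infinitely many different hyperbolic integer homology spheres.
\end{lemma}

\begin{proof}
By Myers' theorem \cite{My} we may assume, after a homotopy, that the complement of $L$ is hyperbolic. We make $L$ Legendrian and stabilise every component $n$ times with each sign. By Thurston's Dehn surgery theorem, for large $n$ the surgered manifolds are hyperbolic, and their volumes tend from below to that of the complement. Hence infinitely many of them are different.

Closed surfaces dual to the components of $L$ show that all the meridians are null-homologous in the complement. Therefore any system of longitudes is a basis of the first homology of the complement, and every integral surgery on $L$ is a homology sphere.
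\end{proof}

\begin{lemma}\label{perfect}
There is a finitely generated perfect group $P$ with commuting elements $x,y$ such that $x\wedge y\neq0$ in $H_2(P;\Q)$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Z^5$ be the lattice of vectors whose coordinates add up to zero, on which the alternating group $A_5$ acts by permutations. Put $P=(\Lambda\oplus\Lambda)\rtimes A_5$. The generators $e_i-e_j$ of $\Lambda$ form a single orbit, and $e_1-e_3=(e_1-e_2)+(e_2-e_3)$, so the coinvariants of $\Lambda$ vanish. Since $A_5$ is perfect, so is $P$.

The alternating form $((v,v'),(u,u'))\mapsto v\cdot u'-v'\cdot u$ on $\Lambda\oplus\Lambda$ is invariant, so it defines a class in $H^2(\Lambda\oplus\Lambda;\Q)^{A_5}=H^2(P;\Q)$. If $x=(v,0)$ and $y=(0,v)$ with $v\neq0$, this class does not vanish on $x\wedge y$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{main}.}
Observe that the intersection form of $W_L$ is non-degenerate whenever $Y_L$ is a homology sphere.

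(1) Take $r=0$, $R_1=x$ and $R_2=y$ in \eqref{presentation}, so that $G$ is trivial. The components of a link realising this presentation form a basis of $H_1(T^3;\Z)$. Lemma \ref{hyperbolic} and Proposition \ref{groups} give the required examples.

(2) Let $P,x,y$ be as in Lemma \ref{perfect}. Completing $x,y$ to a generating set, we obtain a surjection $\pi_1(W_r)\to P$ for some $r$. Since $P$ is perfect, the kernel maps onto $H_1(W_r;\Z)=\Z^{r+2}$. Choose elements $R_1,\dots,R_{r+2}$ of the kernel which form a basis of $H_1(W_r;\Z)$. The group $G$ defined by \eqref{presentation} maps to $P$, so $x\wedge y\neq0$ in $H_2(G;\Q)$. The classes $z,R_1,\dots,R_{r+2}$ form a basis of $H_1(M_r;\Z)$, and we conclude again by Lemma \ref{hyperbolic} and Proposition \ref{groups}.

(3) Attach a Weinstein $1$-handle along $Y_0$ to the Liouville domain of Proposition \ref{brieskorn}. The new boundary component $M=Y_0\#(S^1\times S^2)$ is not Liouville fillable, because a Legendrian surgery cancelling the $1$-handle turns it back into $(Y_0,\zeta)$. Apply Lemma \ref{hyperbolic} to a knot generating $H_1(M;\Z)=\Z$. The resulting contact manifolds are not Liouville fillable by Theorem \ref{split}. They are boundary components of Liouville domains, so they are atoroidally fillable by Proposition \ref{caps}. \qed

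\begin{cor}\label{surgery}
Legendrian surgery does not preserve aspherical fillability.
\end{cor}

\begin{proof}
Let $L$ be one of the links used for part (2). Enlarge it to a mixed link $L'$ by adding components homotopic to $x,y,a_1,\dots,a_r$. Then $(Y_{L'},\eta_{L'})$ is obtained by Legendrian surgery from the aspherically fillable manifold $(Y_L,\eta_L)$. Since $G_{L'}$ is trivial, it has no aspherical weak filling by Proposition \ref{obstruction}.
\end{proof}

The second homology of a finitely presented group is not computable \cite{Gor}. Theorem \ref{criterion} transfers an elementary form of this phenomenon to contact topology.

\begin{cor}\label{undecidable}
No algorithm decides, given a contact surgery diagram of a strongly fillable contact $3$-manifold, whether that manifold is aspherically fillable.
\end{cor}

\begin{proof}
Fix a torsion free finitely presented group $K$ with unsolvable word problem \cite{CoM}, and let $a_1,\dots,a_r$ be its generators. For a word $w$ in these generators put
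$$G_w=\langle K,x,y\mid[x,y],\ x^{-1}w\rangle.$$
If $w=1$ in $K$, then $x=1$ in $G_w$ and $x\wedge y=0$. Otherwise $w$ has infinite order and $G_w$ is an amalgamated product $K*_{\Z}\Z^2$. In this case the Mayer--Vietoris sequence shows that $H_2(\Z^2;\Q)\to H_2(G_w;\Q)$ is injective, so $x\wedge y\neq0$.

Fix a contact surgery diagram for $(M_r,\xi_r)$ \cite{DG}, together with based loops in it representing $x,y,z,a_1,\dots,a_r$. Given $w$, we can draw a mixed link $L$ realising the presentation of $G_w$. We stabilise it until the intersection form of $W_L$, which is computed from linking numbers, is non-degenerate. This process stops by Lemma \ref{nondegenerate}. By Proposition \ref{groups} the resulting diagram describes a strongly fillable contact manifold which is aspherically fillable if and only if $w\neq1$ in $K$.
\end{proof}

\section{A remark on surfaces of higher genus}
For a strongly fillable contact $3$-manifold, let $g(\xi)$ be the supremum, over all strong fillings, of the least genus of a surface mapping to the filling with non-zero area. We count this least genus as infinite if the symplectic form is exact. The examples in parts (1) and (2) of Theorem \ref{main} have $g(\xi)=0$ and $g(\xi)=1$. Those in part (3) have $g(\xi)=\infty$, because $h$ is arbitrary in Proposition \ref{caps}. Hence Liouville fillability cannot be characterised by requiring the area to vanish on surfaces of bounded genus.

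Our methods produce no other value of $g(\xi)$, since the only surfaces on which we can force a non-zero area come from Giroux torsion. In particular we do not know whether every atoroidally fillable contact $3$-manifold is a boundary component of a Liouville domain. If this is so, then $0$, $1$ and $\infty$ are the only possible values.

\end{document}
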